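# The Witten index of non-Fredholm Callias operators: existence, boundary formulas, and a sharp Pushnitski equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fürst proved a functional equation for the higher order spectral shift functions of a Callias operator on $\mathbb R^d$. He deduced an index formula, conditional on differentiability of one of these functions. We prove the functional equation without his extra smoothness hypothesis and determine exactly which spectral shift functions occur. We replace his sufficient condition for the index by a necessary and sufficient one. We then prove existence of the index from conditions on the potential alone. In particular, Callias' theorem extends to all matrix potentials with a real-analytic limit at infinity, with no invertibility assumption. This fails for $C^\infty$ limits. For potentials with continuous spectrum at zero we obtain a higher-dimensional Birman–Krein formula.

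## 1. Setting and known results

Let $d=2k+1\ge3$ and $r=2^k$. Let $\gamma_1,\dots,\gamma_d$ be Hermitian $r\times r$ matrices with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$ and $\kappa:=\operatorname{tr}(\gamma_1\cdots\gamma_d)=(2i)^k$. Let $A_0$ be self-adjoint in a separable Hilbert space $H$. Let $A(x)=A_0+B(x)$, with $B(x)$ symmetric on $\operatorname{dom}A_0$. We study
$$D=\sum_j\gamma_j\partial_j+A(x)\qquad\text{in }\mathcal H=L^2(\mathbb R^d,\mathbb C^r\otimes H).$$
Write $\mathfrak S_p$ for the Schatten classes, $\|\cdot\|_p$ for their norms, and $\mathbb S=S^{d-1}$. Put $\langle x\rangle=(1+|x|^2)^{1/2}$, $\Lambda_z=(z+A_0^2)^{1/2}$ and $\Lambda=\Lambda_1$. Closures of operator products are understood.

Throughout we assume the hypothesis of [F1].

**Hypothesis (H).** There are $\alpha\ge1$, an integer $N>(\alpha-1)(d+1)/2$, and $\varepsilon\in(0,1]$ with the following properties.

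- **(H1)** For $|\beta|\le2N+1$, the function $\Lambda^\beta B\Lambda^{-\beta-1}$ is bounded and strongly $C^1$ with bounded derivative. For $\beta=\pm2N$, the operators
$$\Lambda^\beta B\Lambda^{-\beta}\Lambda_z^{-1},\qquad \Lambda^{\beta+1}B\Lambda^{-\beta-1}\Lambda_z^{-1},\qquad \Lambda^\beta\nabla B\,\Lambda^{-\beta-1}\Lambda_z^{-1}$$
tend to $0$ in norm, uniformly in $x$, as $\operatorname{dist}(z,(-\infty,0])\to\infty$.
- **(H2)** For $-2N\le\beta\le2N+1-\alpha$,
$$\|\Lambda^\beta\nabla B\,\Lambda^{-\beta-\alpha}\|_d\le C\langle x\rangle^{-1},\qquad\|\Lambda^\beta(x\cdot\nabla B)\Lambda^{-\beta-\alpha}\|_d\le C\langle x\rangle^{-\varepsilon}.$$
- **(H3)** For $\psi\in\operatorname{dom}A_0$, multi-indices $|j|\le1$, and a.e. $\theta\in\mathbb S$ and $x\in\mathbb R^d$,
$$\rho^{|j|}\big(\partial^jB(\rho\theta+x)-\partial^jB(\rho\theta)\big)\psi\to0\qquad(\rho\to\infty).$$

Put $L_0=-\Delta+A_0^2$, $L=-\Delta+A^2$ and $V=\sum\gamma_j\partial_jB$. Whenever the partial trace below is trace class, set
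$$\tau(f)=\operatorname{Tr}\operatorname{tr}_{\mathbb C^r}\big(f(D^*D)-f(DD^*)\big).$$

We use the following results of [F1]. The operators $L$, $D^*D=L-V$ and $DD^*=L+V$ are self-adjoint and nonnegative on $\operatorname{dom}L_0$. For $t>0$,
$$\tau(e^{-t\,\cdot})=a_d\,t^{d/2}\,\frac\kappa d\int_{\mathbb R^d}\int_\Sigma\operatorname{Tr}\bigwedge_{j=1}^d\big(e^{-ts_jA^2}\mathrm dA\big)\,\mathrm ds,\qquad a_d=2(4\pi)^{-d/2}.\tag{1}$$
Here $\Sigma=\{s_j\ge0,\ \sum s_j=1\}$, with volume $1/(d-1)!$. The limit of (1) as $t\to\infty$, if it exists, is the (partial) Witten index [GS, F1].

**Previous results.** For matrix potentials invertible at infinity, the index is given by Callias' theorem [Ca, GW]. Kottke [Ko] obtains a Fredholm problem in weighted spaces when the kernel at infinity has constant rank. The non-Fredholm theory for $d=1$ is developed in [P1, CGPST, FK], and Kevo [Ke] extends (1) to hyperbolic space.

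For non-Fredholm operators on $\mathbb R^d$, $d\ge3$, the best general results I know are those of Fürst [F2]; see also the survey tables in [Ke]. In addition to (H), he assumes Schatten bounds on the $x$-derivatives of $B$ up to order $2N+1$, and radial derivatives in a smaller class $\mathfrak S_{d-\delta}$. He obtains two theorems.

- The functional equation (2) below holds.
- Suppose the function $\eta$ in (2) is $k$ times weakly differentiable, $\eta^{(j)}(0)=0$ for $j<k$, and $\eta^{(k)}$ satisfies a growth condition. If $u\eta^{(k)}(u^2)$ has right Lebesgue value $\ell_0$ at $0$, then the index is $(4\pi)^{-k}\ell_0$.

In this framework the non-Fredholm index has been computed for the class $A(x)=i\partial_y+v(x,y)$ [F3].

## 2. New results

### Theorem A (sharp functional equation)

*Assume only (H).*

1. *There is a unique real $\eta\in L^1\big([0,\infty),(1+\mu)^{-\alpha d/2}\mathrm d\mu\big)$ such that the right side of (1) equals $a_dt^{d/2}\int_0^\infty e^{-t\mu}\eta(\mu)\,\mathrm d\mu$.*
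2. *For every Schwartz function $f$, the partial trace defining $\tau(f)$ is trace class, and*
$$\tau(f)=\int_0^\infty f^{(d)}\xi\,\mathrm d\lambda,\qquad\xi(\lambda)=-\frac{k!}{\pi^{k+1}(d-1)!}\int_0^\lambda(\lambda-\mu)^{d/2-1}\eta(\mu)\,\mathrm d\mu.\tag{2}$$
3. *For given $\alpha$ and $N$, every real function in the space in part 1 is the $\eta$ of a potential satisfying (H).*

Thus (H) forces no differentiability of $\eta$. Part 3 also shows that the weight exponent $N$ stated in [F2] must be raised to $\alpha d/2$ when $N<\alpha d/2$. We use no result of [F2].

We write $\operatorname{Ind}D=\ell$ if
$$\tau(f(t\,\cdot))\to\ell f(0)\quad(t\to\infty)\qquad\text{for every Schwartz function }f.$$
The Witten index then exists and equals $\ell$. If $D$ is Fredholm, then $\tau=(\operatorname{ind}D)\delta_0$ near $0$, so $\operatorname{Ind}D=\operatorname{ind}D$.

Define the Riesz means
$$m_n(\lambda)=\frac{a_d\,\Gamma(n+1+d/2)}{n!\,\lambda^{n+d/2}}\int_0^\lambda(\lambda-\mu)^n\eta(\mu)\,\mathrm d\mu.$$
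For $\alpha\le2$ and $\operatorname{Re}y>0$, put $R_y=(A^2+y^2)^{-1}$ and
$$W(y)=c_d\int_{\mathbb R^d}\operatorname{Tr}(2iy\,R_y\,\mathrm dA)^d,\qquad c_d=\frac{k!}{d!\,(2\pi i)^{k+1}}.$$
Powers of forms are exterior powers.

### Theorem B (exact criterion)

*The following are equivalent.*

- *(i) $\operatorname{Ind}D=\ell$.*
- *(ii) For some integer $n\ge0$, $m_n(\lambda)\to\ell$ as $\lambda\downarrow0$.*

*If $\alpha\le2$, they are also equivalent to the following.*

- *(iii) $W(\rho)\to\ell$ as $\rho\downarrow0$, and there are $C,M$ such that $|W(\rho e^{i\phi})|\le C(\cos\phi)^{-M}$ for all small $\rho$ and all $|\phi|<\pi/2$.*

Fürst's condition gives $\int_0^\lambda\eta^{(k)}=(2\ell_0+o(1))\sqrt\lambda$. Integrating $k$ times gives (ii) with $n=0$ and $\ell=(4\pi)^{-k}\ell_0$. His condition is strictly stronger: it fails even for the Fredholm hedgehog $A=\gamma\cdot x/|x|$ (for large $|x|$), whose $\eta$ has a jump (§5).

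The next two theorems make no assumption on $\eta$. By (H1) and (H2), the limit $A_\infty(\theta)=\lim_{\rho\to\infty}A(\rho\theta)$ exists strongly on $\operatorname{dom}A_0$. It is self-adjoint by Kato–Rellich.

Suppose $0\notin\sigma_{\rm ess}(A_\infty(\theta_0))$, and let $E_0:\mathbb C^m\to\ker A_\infty(\theta_0)$ be unitary. For $\theta$ near $\theta_0$, let $P(\theta)$ be the spectral projection for the $m$ eigenvalues near $0$. Put
$$E=PE_0(E_0^*PE_0)^{-1/2},\qquad a=E^*A_\infty E.$$
Call $A_\infty$ **tame** if, for every $\theta_0$, we have $0\notin\sigma_{\rm ess}(A_\infty(\theta_0))$ and the matrix function $a$ is real-analytic in some bi-Lipschitz chart at $\theta_0$.

When $0$ is never in the essential spectrum, each of the following implies tameness.

- The resolvent $(A_\infty+i)^{-1}$ is real-analytic in $\theta$. The kernels may be arbitrary.
- The kernel dimension is constant. Then $a=0$.
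- $A_\infty$ is a $C^1$ matrix family transverse to the strata $\{\dim\ker=m\}$, as is generically the case. Then $a$ is a submersion, hence linear in a $C^1$ chart.

### Theorem C (Callias' theorem without invertibility)

1. *If $\alpha\le2$ and $A_\infty$ is tame, then $\operatorname{Ind}D$ exists and equals $\lim_{y\downarrow0}W(y)$.*
2. *Let $\dim H<\infty$. Suppose that $A_\infty$ is tame, or that $\dim\ker A_\infty(\theta)\le1$ for all $\theta$. Then, with $R_y=(A_\infty^2+y^2)^{-1}$,*
$$\operatorname{Ind}D=\frac{k!\,(2i)^k}{(2k)!\,\pi^{k+1}}\int_{\mathbb S}\int_0^\infty y^{2k}\operatorname{tr}\big(A_\infty R_y(R_y\,\mathrm dA_\infty)^{2k}\big)\,\mathrm dy,\tag{3}$$
*and the integral converges absolutely. In the tame case with $d=3$, putting $P_\pm=1_{(0,\infty)}(\pm A_\infty)$,*
$$\operatorname{Ind}D=\frac i{4\pi}\int_{S^2}\operatorname{tr}\big(P_+\,\mathrm dP_+\wedge\mathrm dP_+-P_-\,\mathrm dP_-\wedge\mathrm dP_-\big).\tag{4}$$
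3. *There is a $C^\infty$ potential of size $2^k\times2^k$, homogeneous of degree $0$ for $|x|\ge1$, such that $|\tau(e^{-t\,\cdot})|\to\infty$ as $t\to\infty$.*

So "analytic" cannot be replaced by "smooth". For $d=3$, the kernel bound $1$ cannot be replaced by $2$.

For example, let $d=3$ and $A_\infty=\gamma\cdot\theta+c\,\theta_3$ with $c>1$. The eigenvalues have opposite signs exactly on the band $|\theta_3|<1/c$, and (4) gives $\operatorname{Ind}D=-1/c$.

For the last theorem, identify $\mathbb R^d$ with the interior of the closed unit ball $\mathbb B$ by $x=p(1-|p|^2)^{-1/\varepsilon}$. The bounds $|\nabla F|\le C\langle x\rangle^{-1}$ and $|x\cdot\nabla F|\le C\langle x\rangle^{-\varepsilon}$ then say that $F$ is Lipschitz on $\mathbb B$. Let $\mathcal G$ be the group of invertible operators in $1+\mathfrak S_d$. For a Lipschitz map $u$ into $\mathcal G$, put
$$\Omega(u)=c_d\operatorname{Tr}(u^{-1}\mathrm du)^d.$$

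### Theorem D (higher Birman–Krein formula)

*Let $\alpha\le2$ and $B=G^*JG$. Here $G$ is a fixed bounded operator, and $J=J^*$ is norm-$C^1$ on $\mathbb R^d$ and norm-Lipschitz on $\mathbb B$. Assume:*

- *$T(z)=G(A_0-z)^{-1}G^*\in\mathfrak S_d$ for $z\notin\mathbb R$, and $T(iy)\to T_0$ in $\mathfrak S_d$ as $y\downarrow0$;*
- *there is no zero-energy resonance at infinity, that is, $1+T_0J$ is invertible on $\mathbb S=\partial\mathbb B$.*

*Let $Y=\operatorname{Im}T_0$, and define the zero-energy scattering matrix in its stationary form,*
$$S=1-2iY^{1/2}J(1+T_0J)^{-1}Y^{1/2}.$$
*Then $\operatorname{Ind}D$ exists, $S|_{\mathbb S}$ has Lipschitz extensions $\tilde S:\mathbb B\to\mathcal G$, and for each of them*
$$\operatorname{Ind}D\equiv-\int_{\mathbb B}\Omega(\tilde S)\pmod{\mathbb Z}.$$
*If $1+T_0J$ is invertible on all of $\mathbb B$, then $\operatorname{Ind}D=-\int_{\mathbb B}\Omega(S)$.*

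The formula of [F3] has this form for the particular operator $A_0=i\partial_y$. Theorem D allows any $A_0$ with the stated limiting absorption property.

**Scope.** Theorems C and D need $\alpha\le2$. This includes all matrix potentials and the examples of [F2, F3]. Formula (2) is proved for Schwartz functions, whereas [F2] also admits test functions of finite smoothness under its stronger hypothesis.

**Ideas from elsewhere.**

- The Clifford cancellation in §4 is from [Ca, GW, F1].
- The Tauberian arguments in §6 are of a standard type [VDZ].
- The link between heat forms and the Cayley transform is due to Quillen [Q].
- Finite volume arguments for transgression forms go back to Harvey and Lawson [HL]. See [Ci, Wi] for related results under transversality assumptions.
- Scattering matrices at complex energy appear in [P2].

## 3. Proof of Theorem A(1)

Since $A^2-A_0^2=A_0B+BA_0+B^2$, (H1) and interpolation give
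$$\sup_{x,\ |\beta|\le2N}\Big(\|\Lambda^\beta(A^2-A_0^2)\Lambda^{-\beta}\Lambda_w^{-2}\|+\|\Lambda^\beta\nabla B\,\Lambda^{-\beta}\Lambda_w^{-2}\|\Big)\to0\quad(w\to+\infty).\tag{5}$$
Fix a large $w$. By a Neumann series, $A(x)^2+w$ is an isomorphism $\operatorname{dom}\Lambda^{2j+2}\to\operatorname{dom}\Lambda^{2j}$ for $0\le j\le N$, uniformly in $x$. By interpolation, $\langle A(x)\rangle^\beta$ and $\Lambda^\beta$ define uniformly equivalent norms for $0\le\beta\le2N+2$.

We use the estimate of Potapov, Skripka and Sukochev [PSS, Theorem 5.3 and Remark 5.4]. For self-adjoint $K$, the multiple operator integral whose symbol is the divided difference $f^{[d-1]}$ satisfies
$$\|T^K_{f^{[d-1]}}(V_1,\dots,V_{d-1})\|_{d/(d-1)}\le C_d\|f^{(d-1)}\|_\infty\prod_j\|V_j\|_d.$$

**Lemma 1.** *Let $K\ge0$ be bounded and $V_1,\dots,V_d\in\mathfrak S_d$. There is a complex measure $\nu$ on the convex hull of $\sigma(K)$ such that, for $t,w>0$,*
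$$\int e^{-t\mu}\mathrm d\nu=\int_\Sigma\operatorname{Tr}\prod_j(e^{-ts_jK}V_j)\,\mathrm ds,\tag{6}$$
$$(d-1)!\int(\mu+w)^{-d}\mathrm d\nu=\operatorname{Tr}\prod_j\big((K+w)^{-1}V_j\big).\tag{7}$$
*It has the following properties.*

- *(a) $\|\nu\|\le C_d\prod\|V_j\|_d$.*
- *(b) $\int(1+\mu)^{-d}\mathrm d|\nu|\le C_d\prod\|(1+K)^{-1}V_j\|_d$.*
- *(c) Its singular part is $\frac1{(d-1)!}\sum_\mu\operatorname{Tr}\prod_j(Q_\mu V_j)\,\delta_\mu$, where $Q_\mu=1_{\{\mu\}}(K)$.*

*Proof.* We have $f^{[d-1]}(\mu_1,\dots,\mu_d)=\int_\Sigma f^{(d-1)}(\sum s_j\mu_j)\,\mathrm ds$. Hence $\operatorname{Tr}\big(T^K_{f^{[d-1]}}(V_1,\dots,V_{d-1})V_d\big)$ depends only on the restriction of $f^{(d-1)}$ to the convex hull of $\sigma(K)$. The cited estimate and the Riesz representation theorem give $\nu$, (6) and (a). Integrating (6) against $t^{d-1}e^{-tw}\mathrm dt$ gives (7).

For (b), let $\tilde\nu$ be the measure for $\tilde K=(1+K)^{-1}$ and $\tilde V_j=\tilde KV_j$. Since $(1+w\tilde K)^{-1}\tilde K=(K+1+w)^{-1}$, formula (7) gives
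$$\int(1+wu)^{-d}\mathrm d\tilde\nu(u)=\int\Big(1+\frac w{1+\mu}\Big)^{-d}(1+\mu)^{-d}\mathrm d\nu(\mu).$$
Comparing Taylor coefficients at $w=0$ shows that $\tilde\nu$ is the image of $(1+\mu)^{-d}\nu$ under $\mu\mapsto(1+\mu)^{-1}$. Now apply (a) to $\tilde\nu$.

Both measures compared in (c) are multilinear in the $V_j$ and continuous in total variation. This follows from (a) and $\sum_\mu\|Q_\mu V_jQ_\mu\|_d^d\le\|V_j\|_d^d$. So we may assume that the $V_j$ have rank one.

Then $\nu$ is the image of $\sigma_1\otimes\dots\otimes\sigma_d\otimes\mathrm ds$ under $(\mu,s)\mapsto\sum s_j\mu_j$, where the $\sigma_j$ are scalar spectral measures of $K$. Unless all $\mu_j$ coincide, the image of $\mathrm ds$ is absolutely continuous. By Fubini, the restriction of $\bigotimes\sigma_j$ to the diagonal is carried by common atoms. This gives (c). ∎

**Lemma 2.** *Let $A$ be self-adjoint, and let $V_1,\dots,V_d$ be symmetric on $\operatorname{dom}A$ with*
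$$[V_j]:=\|\langle A\rangle^{2N+1-\alpha}V_j\langle A\rangle^{-2N-1}\|_d<\infty.$$
*There is a measure $\nu[A;V_1,\dots,V_d]$ on $[0,\infty)$ satisfying (6) and (c) with $K=A^2$, and*
$$\int(1+\mu)^{-\alpha d/2}\mathrm d|\nu|\le C\prod_j[V_j].$$
*If $\alpha\le2$ and $V_j\langle A\rangle^{-2}\in\mathfrak S_d$, then (7) holds too.*

*Proof.* Let $P_n=1_{[2^n,2^{n+1})}(\langle A\rangle)$ for $n\ge0$, and let $\omega=2N+1-\alpha/2$. By the definition of $[V_j]$ and symmetry,
$$\|P_nV_jP_{n'}\|_d\le C\,2^{\alpha(n+n')/2-\omega|n-n'|}v_j(n,n').$$
Here $v_j(n,n')$ is the $\mathfrak S_d$-norm of the $(\max(n,n'),\min(n,n'))$ block of the operator defining $[V_j]$. Hence $\sum_nv_j(n,n+l)^d\le[V_j]^d$ for each fixed $l$.

For $\mathbf n=(n_1,\dots,n_d)$ put $n_{d+1}=n_1$, $|\mathbf n|=\sum n_j$ and $o=\max n_j-\min n_j$. Then
$$\Pi_{\mathbf n}:=\prod_j\|P_{n_j}V_jP_{n_{j+1}}\|_d\le C\,2^{\alpha|\mathbf n|-2\omega o}\prod_jv_j(n_j,n_{j+1}).$$
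Apply Lemma 1 to these blocks, with $A^2$ restricted to the span of the ranges of the $P_{n_j}$. The resulting measure $\nu_{\mathbf n}$ satisfies
$$\|\nu_{\mathbf n}\|\le C\Pi_{\mathbf n},\qquad\int(1+\mu)^{-d}\mathrm d|\nu_{\mathbf n}|\le C4^{-|\mathbf n|}\Pi_{\mathbf n},\qquad1+\mu\ge4^{\min n_j}\text{ on its support}.\tag{8}$$
If $\alpha\le2$, use Hölder's inequality between the first two bounds. If $\alpha>2$, use the last two. In both cases
$$\int(1+\mu)^{-\alpha d/2}\mathrm d|\nu_{\mathbf n}|\le C\,2^{-(2\omega-(\alpha-2)_+d)\,o}\prod_jv_j(n_j,n_{j+1}).$$
The choice of $N$ gives $2\omega>2(\alpha-1)d+\alpha>(\alpha-2)_+d$. Sum first over $n_1$, with the differences $n_j-n_1$ fixed, using Hölder's inequality. Then sum over the differences. Thus $\nu=\sum\nu_{\mathbf n}$ converges in weighted total variation, with the stated bound. Property (c) passes to the sum.

To sum (6), note that its integrand for $\mathbf n$ is bounded by $\Pi_{\mathbf n}\exp(-t\sum s_j(4^{n_j}-1))$. The image of $\Pi_{\mathbf n}\mathrm ds$ under $s\mapsto\sum s_j(4^{n_j}-1)$ also satisfies (8), because
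$$(d-1)!\int_\Sigma\Big(\sum s_j4^{n_j}\Big)^{-d}\mathrm ds=4^{-|\mathbf n|}.$$
So the same estimate justifies interchanging $\sum_{\mathbf n}$ and $\int_\Sigma$.

Under the last assumption of the lemma, (7) passes to the sum because the truncations of $V_j(A^2+w)^{-1}$ converge in $\mathfrak S_d$. ∎

These measures can have atoms. Absolute continuity appears after integration in $x$, through the next lemma.

**Lemma 3.** *Let $\mathcal N\subset\mathbb R$ be a Borel null set, and put $E_\lambda(x)=1_{\{\lambda\}}(A(x))$. For a.e. $x$, we have $E_\lambda\,\partial_jB\,E_\lambda=0$ for all $\lambda\in\mathcal N$ and all $j$.*

*Proof.* Fix $j$. Consider the Borel set of triples $(x,\lambda,\psi)\in\mathbb R^d\times\mathcal N\times\operatorname{dom}A_0$ such that
$$A(x)\psi=\lambda\psi,\qquad\langle\partial_jB(x)\psi,\psi\rangle\ne0.$$
Its projection to $\mathbb R^d$ is a Suslin set, hence Lebesgue measurable. By polarization and Fubini, it suffices to show that this projection meets each line parallel to $e_j$ in a null set.

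Let $s$ be the coordinate on such a line. Two triples over the line satisfy
$$(\lambda-\lambda')\langle\psi,\psi'\rangle=\int_{s'}^s\langle\partial_jB(u)\psi,\psi'\rangle\,\mathrm du.$$
Near a given triple, using the graph norm for $\psi$ and $\psi'$, the real part of the integrand has a fixed sign and is bounded away from zero. So $|s-s'|\le C|\lambda-\lambda'|$ there. The values of $s$ from this neighbourhood therefore form a Lipschitz image of a subset of $\mathcal N$, which is null. By separability, countably many such neighbourhoods suffice. ∎

*Proof of Theorem A(1).* Define
$$\nu_x=\frac\kappa d\sum_{\pi}\operatorname{sgn}(\pi)\,\nu[A(x);\partial_{\pi(1)}B,\dots,\partial_{\pi(d)}B],$$
where $\pi$ runs over the permutations of $1,\dots,d$. This expression is alternating. We may therefore compute it in an oriented orthonormal frame whose first vector is radial. By (H2) and Lemma 2, its weighted total variation is $O(\langle x\rangle^{-d-\varepsilon})$.

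The Laplace transforms of $\nu_x$ are measurable in $x$. By Stone–Weierstrass and a monotone class argument, so are its values on bounded Borel sets. Thus $\nu=\int\nu_x\,\mathrm dx$ exists and has the required weighted bound and Laplace transform.

Let $\mathcal N'\subset[0,\infty)$ be a bounded Borel null set. By (c), $\nu_x(\mathcal N')$ is a sum of multiples of traces $\operatorname{Tr}\prod_j(Q_\mu\partial_{\pi(j)}B)$ with $\mu\in\mathcal N'$. Expand $Q_\mu=\sum_{\lambda^2=\mu}E_\lambda$, which has at most two terms. Since $d$ is odd, each resulting product has two cyclically adjacent equal projections. By Lemma 3, $\nu_x(\mathcal N')=0$ for a.e. $x$.

Hence $\nu=\eta\,\mathrm d\mu$. The Laplace transform determines $\eta$, and $\eta$ is real because (1) is real. ∎

For $\alpha\le2$, formula (7) and analytic continuation also give
$$W(y)=\frac{k!}{\pi^{k+1}}\,y^d\int_0^\infty\frac{\eta(\mu)\,\mathrm d\mu}{(\mu+y^2)^d}.\tag{9}$$

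## 4. Proof of Theorem A(2)

Let $\mathcal H_{\beta,s}$ and $\mathcal D_{\beta,s}$ be the spaces with norms $\|\Lambda^\beta\langle x\rangle^su\|$ and $\|(L_0+1)\Lambda^\beta\langle x\rangle^su\|$. Then $\mathcal D_{\beta,s}\subset\mathcal H_{\beta+2,s}$, and $\partial_j:\mathcal D_{\beta,s}\to\mathcal H_{\beta,s}$ is bounded.

We use three terms for families $Q(z)$, $z\notin\mathbb R$.

- A bound is *tempered* if it has the form $C(|z|+|\operatorname{Im}z|^{-1})^M$.
- $Q$ is *good* if $Q$ and $Q^*$ map $\mathcal H_{\beta,s}\to\mathcal D_{\beta,s}$ with tempered bounds, for each $|\beta|\le2N$ and $s\in\mathbb R$.
- $Q$ is *smoothing* if it is a product of at least $2N$ good families. It is then good, and it maps $\mathcal H_{-2N,s}\to\mathcal H_{2N,s}$.

Conjugation by $\langle x\rangle^s$ preserves the last two properties.

**Lemma 4.** *For $X\in\{L,L+V,L-V\}$, the resolvent $R(z)=(X-z)^{-1}$ is good.*

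*Proof.* First let $s=0$. By (5) and a Neumann series, $R(-w):\mathcal H_{\beta,0}\to\mathcal D_{\beta,0}$ is bounded for some large $w$ and all $|\beta|\le2N$. The claim then follows from
$$R(z)=\sum_{j=1}^{2N+1}(z+w)^{j-1}R(-w)^j+(z+w)^{2N+1}R(-w)^{N+1}R(z)R(-w)^N.$$

For $s>0$, take $q=\langle x\rangle^s\langle\delta x\rangle^{-s}$ and use
$$qR-Rq=R[X,q]R,\qquad[X,q]=-2\nabla q\cdot\nabla-\Delta q.$$
The coefficients of $[X,q]$ are $O(\langle x\rangle^{s-1})$, uniformly in $\delta\in(0,1)$. Let $\delta\to0$. Solving the identity for $qR$ gives the bound at $s$ from the bounds at $0$ and $(s-1)_+$. Solving it for $Rq$ gives the bound at $-s$ from those at $0$ and $-(s-1)_+$. Induction on $\lceil s\rceil$ finishes the proof. ∎

**Lemma 5.** *Let $m\in\{d,d+1\}$. Let $Q_0,\dots,Q_m$ be good, with at least one of them smoothing. Let $\chi=O(\langle x\rangle^{-\rho_0})$ be scalar. Let $F_j(x)$ be symmetric, with*
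$$\|\Lambda^\beta F_j(x)\Lambda^{-\beta-\alpha}\|_d\le C\langle x\rangle^{-\rho_j}\qquad(-2N\le\beta\le0).$$
*If $\rho_0+\dots+\rho_m>d$, then $\chi Q_0F_1Q_1\cdots F_mQ_m$ is trace class, with a tempered bound on its trace norm.*

*Proof.* By moving powers of $\langle x\rangle$ through the $Q_j$, we may assume that $\rho_0=0$ and $\rho_1=\dots=\rho_m>d/m$. Choose $\vartheta\in(1,2)$ so that $\delta=\alpha+\vartheta-2$ satisfies $(d+1)\delta\le2N$. For $-2N+\delta\le\beta\le0$ and good $Q$,
$$\Lambda^{\beta-\delta}F_jQ\Lambda^{-\beta}=\Big[\Lambda^{\beta-\delta}F_j\Lambda^{\delta-\beta-\alpha}\langle i\nabla\rangle^{-\vartheta}\Big]\Big[\langle i\nabla\rangle^\vartheta\Lambda^{2-\vartheta}\Lambda^\beta Q\Lambda^{-\beta}\Big].$$
The second bracket has a tempered operator norm. The first lies in $\mathfrak S_m$ by the operator-valued Kato–Seiler–Simon inequality [F1, §2],
$$\|F(x)g(|i\nabla|)\|_m\le C\|F\|_{L^m(\mathbb R^d,\mathfrak S_m)}\|g(|\cdot|)\|_{L^m(\mathbb R^d)}\qquad(m\ge2).$$
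So $F_jQ$ is an $\mathfrak S_m$ operator from $\mathcal H_{\beta,0}$ to $\mathcal H_{\beta-\delta,0}$.

Let $Q_i$ be smoothing. The part to its right is a product of $m-i$ such operators and maps $\mathcal H\to\mathcal H_{-2N,0}$. By taking adjoints, the part to its left is a product of $i$ operators of class $\mathfrak S_m$ and maps $\mathcal H_{2N,0}\to\mathcal H$. Hölder's inequality gives the claim. ∎

Now let $R=(L-z)^{-1}$ and $R_\pm=(L\pm V-z)^{-1}$. Odd products of fewer than $d$ matrices $\gamma_j$ are traceless. Also $\operatorname{tr}(\gamma_{i_1}\cdots\gamma_{i_d})=\kappa\epsilon_I$, where $\epsilon_I$ is the Levi-Civita symbol. The resolvent expansion therefore gives
$$\operatorname{tr}_{\mathbb C^r}(R_--R_+)=2\kappa\sum_I\epsilon_IR\,\partial_{i_1}B\,R\cdots\partial_{i_d}B\,R+\operatorname{tr}_{\mathbb C^r}\big((RV)^{d+1}(R_--R_+)\big).$$
Differentiate $n=2N(d+2)$ times in $z$. Every resulting term contains a smoothing power of a resolvent. Lemma 5 applies directly to the terms with $d+1$ factors $V$. The other terms have the form
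$$Z=\sum_I\epsilon_IQ_0\,\partial_{i_1}B\,Q_1\cdots\partial_{i_d}B\,Q_d,$$
where the $Q_l$ are powers of $R$. Write
$$Z=\langle x\rangle^{-2}Z+\sum_jx_j\langle x\rangle^{-2}\,x_jZ.$$
Lemma 5 covers the first term. In the others use Cramer's identity
$$x_j\epsilon_I=\sum_{l=1}^dx_{i_l}\,\epsilon_{I[l\to j]},$$
where $I[l\to j]$ is $I$ with its $l$-th entry replaced by $j$. Move $x_{i_l}$ to the right until it meets $\partial_{i_l}B$. Summation over $i_l$ turns this factor into $x\cdot\nabla B$. The total decay exponent is then $1+\varepsilon+(d-1)>d$.

Each commutator produced on the way replaces one factor $R$ by the good family $[x_i,R]=-2R\partial_iR$. These terms have total decay exponent $d+1$. So Lemma 5 applies to all terms, and
$$\|\partial_z^n\operatorname{tr}_{\mathbb C^r}(R_--R_+)\|_1$$
has a tempered bound.

Given a Schwartz function $f$, integrate it $n$ times from $+\infty$ and cut off smoothly on $(-\infty,-1]$. This gives a Schwartz function $F$, depending continuously on $f$, with $F^{(n)}=f$ on $[0,\infty)$. Choose an almost analytic extension $\tilde F$, supported in $|\operatorname{Im}z|\le1$, with
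$$|\bar\partial\tilde F|\le C_F\langle z\rangle^{-M'}|\operatorname{Im}z|^{M'}.$$
Here $M'$ is large and $C_F$ is a Schwartz seminorm of $F$. The Helffer–Sjöstrand formula reads
$$f(X)=\frac{(-1)^n}\pi\int_{\mathbb C}\bar\partial\tilde F(z)\,\partial_z^n(X-z)^{-1}\,\mathrm d^2z.$$
It shows that the partial trace is trace class and that $\tau$ is a tempered distribution. Clearly $\tau$ is supported in $[0,\infty)$.

Let $\mathcal I^s$ denote convolution with $\lambda_+^{s-1}/\Gamma(s)$. These operators form a group of continuous automorphisms of the tempered distributions supported in $[0,\infty)$. They multiply Laplace transforms by $t^{-s}$ [VDZ]. By (1), part 1, and uniqueness of Laplace transforms,
$$\mathcal I^{d/2}\tau=a_d\,\eta.\tag{10}$$
Hence $\tau(f)=\int f^{(d)}\xi$ with $\xi=-\mathcal I^d\tau=-a_d\mathcal I^{d/2}\eta$. Since $a_d/\Gamma(d/2)=k!/(\pi^{k+1}(d-1)!)$, this is (2). ∎

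## 5. Proofs of Theorems A(3) and C(3)

Take $H=\mathbb C^r$ and $A=\gamma\cdot b(x)$, with $b:\mathbb R^d\to\mathbb R^d$. Then $A^2=|b|^2$ and $\operatorname{tr}(\mathrm dA)^d=\kappa\,d!\,\mathrm db_1\wedge\dots\wedge\mathrm db_d$. So (1) becomes
$$\tau(e^{-t\,\cdot})=(-1)^k(t/\pi)^{d/2}\int_{\mathbb R^d}b^*\big(e^{-t|v|^2}\mathrm dv\big).\tag{11}$$
If $n(v)$ is the degree of $b$ over $v$, it follows that
$$\eta(\mu)=\tfrac12(-4)^k\mu^{d/2-1}\int_{\mathbb S}n(\sqrt\mu\,\theta)\,\mathrm d\theta.\tag{12}$$

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. Put $b_0(x)=\chi(|x|)x/|x|$. The map $p\pm\rho b_0$ has degree $\pm1$ over the ball $\{|v-p|<\rho\}$ and $0$ outside it. In particular, the hedgehog $b_0$ has $\eta=\text{const}\cdot\mu^{d/2-1}1_{[0,1]}$.

**Proof of A(3).** Let $\eta$ be given. Choose a measurable integer-valued function $n$ that satisfies (12) and has one sign on each sphere centred at $0$. For instance, on each sphere let $|n|$ be a constant integer plus the indicator of a polar cap. Then $n\in L^1(\mathfrak m)$, where $\mathrm d\mathfrak m=\langle v\rangle^{-\alpha d}\mathrm dv$.

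By its level sets, $n$ is an absolutely convergent signed sum of indicators in $L^1(\mathfrak m)$. If $0<\mathfrak m(E)<\infty$, choose an open set $O\supset E$ with $\mathfrak m(O\setminus E)\le\mathfrak m(E)/2$. Write $1_E=1_O-1_{O\setminus E}$, and iterate with $O\setminus E$ in place of $E$. By Vitali's covering theorem, each open set is, up to a null set, a disjoint union of balls of radius at most $1$. Hence
$$n=\sum_j\epsilon_j1_{\{|v-p_j|<\rho_j\}},\qquad\epsilon_j=\pm1,\quad\rho_j\le1,\quad\sum_j\rho_j^d\langle p_j\rangle^{-\alpha d}<\infty.$$
On $H=\bigoplus_j\mathbb C^r$ take
$$A_0=\bigoplus_j\gamma\cdot p_j,\qquad B=\bigoplus_j\epsilon_j\rho_j\,\gamma\cdot b_0.$$
The family $B$ is bounded, smooth, homogeneous for $|x|\ge1$, and commutes with $\Lambda$. This gives (H1) and (H3). The summability condition gives (H2). Adding (11) over the blocks shows that this potential has the prescribed $\eta$. ∎

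**Proof of C(3).** Choose disjoint caps $C_j\subset\mathbb S$ of radii comparable to $4^{-j}$. Let $q_j:C_j\to\mathbb S$ be rescaled copies of one smooth map of degree one that equals $e_1$ near the boundary of its domain. Define $b_\infty=e^{-j^2}(q_j-e_1)$ on $C_j$, and $b_\infty=0$ elsewhere. This map is smooth, because $e^{-j^2}4^{jl}\to0$ for every $l$.

Let $b(x)=\chi(|x|)b_\infty(x/|x|)$. Apply Stokes' theorem to a primitive of the Gaussian form in (11). We get
$$(-1)^k\tau(e^{-t\,\cdot})=\sum_j(t/\pi)^{d/2}\int_{|v+e^{-j^2}e_1|<e^{-j^2}}e^{-t|v|^2}\mathrm dv.$$
Each ball has $0$ on its boundary. So each summand is positive and tends to $1/2$, and the sum tends to $+\infty$. ∎

## 6. Proof of Theorem B

Put $\tau_t(f)=\tau(f(t\,\cdot))$ and $\eta_t(\mu)=t^{d/2-1}\eta(\mu/t)$. By (10), $\mathcal I^{d/2}\tau_t=a_d\eta_t$. Hence
$$\mathcal I^{n+1+d/2}\tau_t=m_n(\lambda/t)\,\frac{\lambda_+^{n+d/2}}{\Gamma(n+1+d/2)}.\tag{13}$$

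**(ii)⇒(i).** The function $m_n$ is bounded near $0$ and grows at most polynomially. By dominated convergence, (13) tends to $\ell\,\mathcal I^{n+1+d/2}\delta_0$ as a tempered distribution. Thus $\tau_t\to\ell\delta_0$.

**(i)⇒(ii).** We have $a_d\eta_t\to\ell\mu_+^{d/2-1}/\Gamma(d/2)$ as distributions. By Banach–Steinhaus, there is an $n\ge1$ such that the functionals $\eta_t$, $t\ge1$, are uniformly bounded for the $C^{n-1}$ norm on test functions supported in $[-2,2]$. The convergence therefore extends to the test function $(1-\mu)_+^n$, cut off smoothly on $\mu<0$. This says that $m_n(1/t)\to\ell$.

Now let $\alpha\le2$. We use two facts. First,
$$|\mu+\rho^2e^{2i\phi}|\ge(\mu+\rho^2)\cos\phi\qquad(\mu\ge0).\tag{14}$$
Second, for the model function $\eta=\mu^{d/2-1}/(a_d\Gamma(d/2))$, beta integrals show that $m_n$ and the right side of (9) are identically $1$.

**(iii)⇒(ii).** Vitali's convergence theorem, applied to $y\mapsto W(\rho y)$, gives $W(\rho e^{i\phi})\to\ell$ for each $|\phi|<\pi/2$. For $\mu\ne\lambda$, the residue theorem gives
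$$\binom{n+d-1}{d-1}(\lambda-\mu)_+^n=\frac1{2\pi i}\oint_{|w|=\lambda}\frac{(w+\lambda)^{n+d-1}}{(w+\mu)^d}\,\mathrm dw\qquad(n\ge1).$$
Put $w=\lambda e^{2i\phi}$ and integrate against $\eta$. Fubini's theorem applies by (14) and $|w+\lambda|=2\lambda\cos\phi$. By (9),
$$m_n(\lambda)=\int_{-\pi/2}^{\pi/2}q_n(\phi)\,W(\sqrt\lambda\,e^{i\phi})\,\mathrm d\phi,\qquad|q_n(\phi)|\le C(\cos\phi)^{n+d-1}.$$
The kernel $q_n$ is independent of $\lambda$ and $\eta$. The model function shows that $\int q_n=1$. For $n\ge M$, dominated convergence gives (ii).

**(ii)⇒(iii).** The part of $\eta$ on $[1,\infty)$ contributes $O(|y|^d)$ to (9) for $|y|\le1/2$. We may therefore discard it, and $m_n$ is then bounded on $(0,\infty)$. Integration by parts gives
$$W(y)=C_n\,y^d\int_0^\infty\frac{\lambda^{n+d/2}m_n(\lambda)}{(\lambda+y^2)^{n+d+1}}\,\mathrm d\lambda.$$
Rescale $\lambda$ by $|y|^2$. Then (14) gives the bound in (iii). Dominated convergence gives the limit, with the constant fixed by the model function. ∎

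## 7. Proof of Theorem C(1) and C(2)

**Lemma 6.**

- *(a) If $u:[s_1,s_2]\times\mathbb B\to\mathcal G$ is Lipschitz, then*
$$\int_{\mathbb B}\Omega(u(s_2,\cdot))-\int_{\mathbb B}\Omega(u(s_1,\cdot))=\int_{[s_1,s_2]\times\mathbb S}\Omega(u).$$
- *(b) If Lipschitz maps $u,v:\mathbb B\to\mathcal G$ agree on $\mathbb S$, then $\int_{\mathbb B}\Omega(u)-\int_{\mathbb B}\Omega(v)\in\mathbb Z$.*

*Proof.* For matrices, (a) is Stokes' theorem for the closed form $\Omega$. Statement (b) is Bott's theorem that $\int_{S^d}\Omega(u)\in\mathbb Z$ for maps $u:S^d\to GL_n(\mathbb C)$; see [BS].

In general, put $u_n=1+\Pi_n(u-1)\Pi_n$, with finite rank projections $\Pi_n\uparrow1$. By compactness of the domain, $u_n\to u$ uniformly in $\mathfrak S_d$. So $u_n$ is invertible for large $n$. Since $\mathfrak S_d$ is reflexive, $\mathrm du$ exists a.e., and $\mathrm du_n\to\mathrm du$ boundedly a.e. Both statements pass to the limit. ∎

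**Proof of C(1).** Since $\alpha\le2$, (H2) shows that $(A(x)+i)^{-1}-(A(0)+i)^{-1}$ is a Lipschitz map $\mathbb B\to\mathfrak S_d$. On the boundary, $A$ means $A_\infty$.

Fix an invertible operator $A_*$ by adding to one $A_\infty(\theta_*)$ the projection onto its kernel. For $\operatorname{Re}y>0$ put
$$g_y(\lambda)=\frac{\lambda-iy}{\lambda+iy},\qquad U(y,x)=g_y(A_*)^{-1}g_y(A(x)).$$
By the resolvent identity, $U$ is a locally Lipschitz map into $\mathcal G$. For $y=\rho e^{i\phi}$ we have $|g_y|^{\pm1}\le3/\cos\phi$ on $\mathbb R$. Moreover,
$$U^{-1}\mathrm d_xU=2iy\,(A-iy)^{-1}\mathrm dA\,(A+iy)^{-1}.$$
Thus $W(y)=\int_{\mathbb B}\Omega(U(y,\cdot))$. By Lemma 6, along any smooth path $\Gamma$ in the right half-plane from $y_1$ to $y_2$,
$$W(y_2)-W(y_1)=\int_{\Gamma\times\mathbb S}\Omega(U).\tag{15}$$

Take $\rho_0\le1$ small and $0\le\phi<\pi/2$. We consider two kinds of path:

- the segment $y=s$, $0<s\le\rho_0$, for which we set $\phi=0$;
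- the arcs $y=\rho e^{is}$, $|s|\le\phi$, with $\rho\le\rho_0$.

We claim that for all these paths
$$\int_{\Gamma\times\mathbb S}|\Omega(U)|\le C(\cos\phi)^{-3d}.\tag{16}$$

By compactness of $\mathbb S$, it suffices to prove (16) over a small closed coordinate cube $Q$ around $\theta_0$, on a neighbourhood of which $a$ is analytic. On $Q$ the operator $A^\sharp=A_\infty(1-P)+P$ is uniformly invertible, and
$$U=g_y(A_*)^{-1}\big(g_y(A^\sharp)-g_y(1)P\big)+g_y(A_*)^{-1}E\,h\,E^*,\qquad h=g_y(a).$$
The first summand, minus $1$, is Lipschitz in $\mathfrak S_d$ on the whole set $\{|y|\le\rho_0\}\times Q$. So are the finite rank coefficients of the entries $h_{jl}$ in the second summand.

Hence $\mathrm dU$ is a linear combination of the differentials of the real functions
$$s,\quad\theta_1,\dots,\theta_{d-1},\quad\operatorname{Re}h_{jl},\quad\operatorname{Im}h_{jl},\tag{17}$$
with coefficients of $\mathfrak S_d$-norm at most $C/\cos\phi$. Also $\|U^{-1}\|\le C/\cos\phi$. Therefore
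$$|\Omega(U)|\le C(\cos\phi)^{-2d}\sum_F|\det DF|\,\mathrm ds\,\mathrm d\theta,$$
where $F$ runs over the finitely many maps to $\mathbb R^d$ with components chosen from (17).

The entries of $h$ are rational functions of $y$ and of the analytic functions $a_{jl}(\theta)$. So the maps $F$, with $\rho$ as a parameter, form globally subanalytic families. We use the uniform finiteness theorem [DM]: in a globally subanalytic family of sets, the number of connected components is bounded.

A point where $\det DF\ne0$ is isolated in its fibre. So the number of such points in a fibre is bounded, independently of the fibre, of $\rho$ and of $\phi$. The image of $F$ lies in a cube of side $C/\cos\phi$. The area formula gives $\int|\det DF|\le C(\cos\phi)^{-d}$, which proves (16).

By (15), the estimate on the segment shows that $W(\rho)$ converges as $\rho\downarrow0$. The estimate on the arcs then gives the bound in Theorem B(iii). This proves C(1). ∎

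**Proof of C(2).** For matrices we may omit the factor $g_y(A_*)^{-1}$ and take $U=g_y(A)$. Then $U^{-1}\partial_yU=-2iAR_y$. On the boundary this gives
$$\Omega(U)=-\frac{k!\,(2i)^k}{(2k)!\,\pi^{k+1}}\;\mathrm dy\wedge y^{2k}\operatorname{tr}\big(A_\infty R_y(R_y\,\mathrm dA_\infty)^{2k}\big).\tag{18}$$
For large real $y$ this form is integrable, and $W(y)=O(y^{-d})$. In the tame case, (15) and (16) now give (3).

Suppose instead that $\dim\ker A_\infty\le1$. At a point of differentiability, choose an eigenbasis with $|\lambda_1|\le|\lambda_2|\le\cdots$. By compactness, $|\lambda_2|\ge c>0$ on $\mathbb S$. Write $\beta_{jl}$ for the entries of $\mathrm dA_\infty$ in this basis. The trace in (18) is
$$\sum_{j_1,\dots,j_{2k}}\frac{\lambda_{j_1}}{\lambda_{j_1}^2+y^2}\prod_{l=1}^{2k}\frac1{\lambda_{j_l}^2+y^2}\;\beta_{j_1j_2}\wedge\dots\wedge\beta_{j_{2k}j_1}.\tag{19}$$
If the index $1$ occurs more than $k$ times in the cycle, then the scalar one-form $\beta_{11}$ occurs at least twice, and the term vanishes. In every other term, at least $k$ indices differ from $1$. By (14), for $y=\rho e^{i\phi}$, the product of (19) with $y^{2k}$ is therefore bounded by
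$$C(\cos\phi)^{-d}\sum_j\frac{|\lambda_j|}{\lambda_j^2+\rho^2}.$$
We have $\int_0^\infty|\lambda|(\lambda^2+\rho^2)^{-1}\mathrm d\rho\le\pi/2$ and $\rho|\lambda|(\lambda^2+\rho^2)^{-1}\le1/2$. So (16) holds again, and (3) follows as before.

Finally, let $d=3$ and let $A_\infty$ be tame. For $\lambda_j\neq0$,
$$\int_0^\infty\frac{\lambda_jy^2\,\mathrm dy}{(\lambda_j^2+y^2)^2(\lambda_l^2+y^2)}=\frac\pi4\,\frac{\operatorname{sgn}\lambda_j}{(|\lambda_j|+|\lambda_l|)^2},$$
and the integral vanishes for $\lambda_j=0$. Pairs with equal signs cancel in (19) by antisymmetry. So (3) becomes
$$\operatorname{Ind}D=\frac i{4\pi}\int_{S^2}\sum_{\operatorname{sgn}\lambda_j\ne\operatorname{sgn}\lambda_l}\operatorname{sgn}\lambda_j\;\frac{\beta_{jl}\wedge\beta_{lj}}{(\lambda_j-\lambda_l)^2}.$$
By analyticity of $a$, the rank of $A_\infty$ is locally constant off a null set. There, first order perturbation theory identifies the sum with the integrand of (4). ∎

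## 8. Proof of Theorem D

Put $T_x(z)=G(A(x)-z)^{-1}G^*$ for $x\in\mathbb B$. For $z\notin\mathbb R$, the resolvent identity gives
$$(1+TJ)^{-1}=1-T_xJ,\qquad T_x=(1+TJ)^{-1}T.\tag{20}$$
We verify Theorem B(iii).

**The limit.** For $y>0$ write $T=T(iy)$ and $X=(\operatorname{Im}T)^{1/2}$, and put
$$S_y=1-2iXJ(1+TJ)^{-1}X.$$
From $T-T^*=2iX^2$ we get $S_y^*X=X(1+JT^*)^{-1}(1+JT)$. It follows that $S_y$ is unitary and that
$$S_y^{-1}\mathrm dS_y=-2iX(1+JT^*)^{-1}\,\mathrm dJ\,(1+TJ)^{-1}X.$$
By (20),
$$(1+TJ)^{-1}X^2(1+JT^*)^{-1}=\operatorname{Im}T_x(iy)=y\,GR_yG^*.$$
Cyclicity of the trace therefore gives
$$W(y)=-\int_{\mathbb B}\Omega(S_y).\tag{21}$$

For positive operators, $\|Y_1^{1/2}-Y_2^{1/2}\|_{2d}^2\le\|Y_1-Y_2\|_d$ [BKS]. So $X\to Y^{1/2}$ in $\mathfrak S_{2d}$ as $y\downarrow0$. By the non-resonance assumption, $S_y\to S$ on $\mathbb S$ in the $\mathfrak S_d$-valued Lipschitz norm. If there is no resonance on all of $\mathbb B$, this convergence holds on $\mathbb B$, and (21) tends to $-\int_{\mathbb B}\Omega(S)$.

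In general, for small $y$ the linear homotopy from $S_y|_{\mathbb S}$ to $S|_{\mathbb S}$ lies in $\mathcal G$. The integral of $\Omega$ over it tends to $0$. Attaching this homotopy to $S_y$ as a collar gives an extension of $S|_{\mathbb S}$ whose integral is $-W(y)+o(1)$.

By Lemma 6(b), the distance from $W(y)$ to the fixed coset $-\int_{\mathbb B}\Omega(\tilde S)+\mathbb Z$ tends to $0$. Since $W$ is continuous on $(0,\infty)$, it converges to one point of this coset.

**The bound.** For $\operatorname{Re}y>0$ put $K_\pm=1+T(\pm iy)J$ and $u=K_+K_-^{-1}$. By (20),
$$u^{-1}\mathrm d_xu=K_-\big(2iy\,GR_yG^*\,\mathrm dJ\big)K_-^{-1}.$$
So $W(y)=\int_{\mathbb B}\Omega(u(y,\cdot))$.

Let $z=\pm i\rho e^{i\phi}$. For real $\lambda$ we have $|\lambda-z|^2\ge\frac12(\lambda^2+\rho^2)\cos^2\phi$. Factor $\partial_zT_x=G(A-z)^{-2}G^*$ through $GR_\rho^{1/2}\in\mathfrak S_{2d}$ on both sides. This gives
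$$\rho\,\|\partial_zT_x(z)\|_d\le2(\cos\phi)^{-2}\,\|\operatorname{Im}T_x(i\rho)\|_d,$$
and the same estimate holds for $T$.

By the hypotheses and (20), $T(\pm i\rho)$ and $T_x(\pm i\rho)$ are bounded in $\mathfrak S_d$, uniformly for small $\rho$ and $x\in\mathbb S$. Integrating along the arc bounds $\|T(z)\|_d$ and $\|T_x(z)\|_d$ by $C(\cos\phi)^{-2}$. By (20), the quantities
$$\|u^{\pm1}\|,\qquad\|\partial_\phi u\|_d,\qquad\|\mathrm d_\theta u\|_d$$
are therefore bounded on $\mathbb S$ by a constant times a fixed power of $1/\cos\phi$.

Lemma 6(a) now gives $|W(\rho e^{i\phi})-W(\rho)|\le C(\cos\phi)^{-M}$. Theorem B completes the proof. ∎

## References

- [BKS] M. Birman, L. Koplienko, M. Solomyak, *Estimates of the spectrum of a difference of fractional powers of selfadjoint operators*, Izv. Vyssh. Uchebn. Zaved. Mat. (1975), no. 3.
- [BS] R. Bott, R. Seeley, *Some remarks on the paper of Callias*, Comm. Math. Phys. 62 (1978).
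- [Ca] C. Callias, *Axial anomalies and index theorems on open spaces*, Comm. Math. Phys. 62 (1978).
- [CGPST] A. Carey, F. Gesztesy, D. Potapov, F. Sukochev, Y. Tomilov, *On the Witten index in terms of spectral shift functions*, J. Anal. Math. 132 (2017).
- [Ci] D. Cibotaru, *Vertical flows and a general currential homotopy formula*, arXiv:1405.0952.
- [DM] L. van den Dries, C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. 84 (1996).
- [F1] O. Fürst, *Trace and index of Dirac–Schrödinger operators on open space with operator potentials*, J. Spectr. Theory (2026), DOI 10.4171/JST/618; arXiv:2311.02593.
- [F2] O. Fürst, *Higher order spectral shift of Euclidean Callias operators*, arXiv:2506.01647.
- [F3] O. Fürst, *The Witten index of massless (d+1)-Dirac–Schrödinger operators*, arXiv:2405.17123.
- [FK] O. Fürst, J. Kevo, *Trace, Witten index, and generalized spectral flow for Robbin–Salamon-type operators with unbounded perturbations*, arXiv:2612.13868.
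- [GS] F. Gesztesy, B. Simon, *Topological invariance of the Witten index*, J. Funct. Anal. 79 (1988).
- [GW] F. Gesztesy, M. Waurick, *The Callias Index Formula Revisited*, Lecture Notes in Math. 2157 (2016).
- [HL] F. R. Harvey, H. B. Lawson, *Finite volume flows and Morse theory*, Ann. of Math. 153 (2001).
- [Ke] J. Kevo, *Trace and regularized index of Callias operators on hyperbolic space*, arXiv:2611.09438.
- [Ko] C. Kottke, *A Callias-type index theorem with degenerate potentials*, arXiv:1210.3275.
- [P1] A. Pushnitski, *The spectral flow, the Fredholm index, and the spectral shift function*, Amer. Math. Soc. Transl. 225 (2008).
- [P2] A. Pushnitski, *The spectral shift function and the invariance principle*, J. Funct. Anal. 183 (2001).
- [PSS] D. Potapov, A. Skripka, F. Sukochev, *Spectral shift function of higher order*, Invent. Math. 193 (2013).
- [Q] D. Quillen, *Superconnection character forms and the Cayley transform*, Topology 27 (1988).
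- [VDZ] V. Vladimirov, Yu. Drozhzhinov, B. Zavialov, *Tauberian Theorems for Generalized Functions*, Kluwer, 1988.
- [Wi] A. Wittmann, *Analytical index and eta forms for Dirac operators with one-dimensional kernel over a hypersurface*, arXiv:1503.02002.
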